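\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{Optimal Gaussian approximation of moments of sums of independent symmetric
random variables with logarithmically concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\def\Ex{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\cale{\mathcal E}
\def\call{\mathcal L}
\def\one{{\mathbf 1}}

\begin{document}

\maketitle

\begin{abstract}
We find, for all $p\geq2$, the best constant in Lata{\l}a's Gaussian approximation of
$p$-th moments of sums of independent symmetric random variables with logarithmically
concave tails, and the optimal form of his comparison between Bernoulli and exponential
sums. We also sharpen his two sided moment estimate and show that exponential variables
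remain extremal for $2<p<3$.
\end{abstract}

Let $\call$ be the class of symmetric random variables $X$ with $\Ex X^2=1$ for which
$\ln\Pr(|X|\geq t)$ is concave on $[0,\infty)$. It contains the Bernoulli variable $\ve$
and the symmetric exponential variable $\cale$ of variance 1, whose independent copies
we denote by $\ve_i$ and $\cale_i$. Throughout, $S=\sum_{i=1}^na_iX_i$ with independent
$X_i\in\call$, and $\gamma_p=\|{\cal N}(0,1)\|_p$.

The order of $\|S\|_p$ was found by Hitczenko \cite{H} for Bernoulli sums and by Gluskin
and Kwapie\'n \cite{GK} in general. Lata{\l}a \cite{La} proved that for
$|a_1|\geq\ldots\geq|a_n|$, $p\geq2$ and $k=\lceil p/2\rceil-1$,
\begin{equation}
\label{shift}
\Big\|\sum_{i}a_i\ve_i\Big\|_p\geq\Big\|\sum_{i>k}a_i\cale_i\Big\|_p .
\end{equation}
He combined this with the inequalities
\begin{equation}
\label{extr3}
\Big\|\sum_i a_i\ve_i\Big\|_p\leq\|S\|_p\leq\Big\|\sum_i a_i\cale_i\Big\|_p,
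\qquad p\geq3,
\end{equation}
the first of which comes from \cite{5A}. For $p\geq3$, the same $k$ and
$l=\lceil p\rceil-1$ this gave
\begin{equation}
\label{two}
\max\Big\{\gamma_p\Big(\sum_{i>k}a_i^2\Big)^{1/2},\Big\|\sum_{i\leq l}a_iX_i\Big\|_p\Big\}
\leq\|S\|_p\leq
\gamma_p\Big(\sum_{i>k}a_i^2\Big)^{1/2}+\Big\|\sum_{i\leq l}a_iX_i\Big\|_p
\end{equation}
and, with $C_p=p$,
\begin{equation}
\label{appr}
\big|\|S\|_p-\gamma_p\|a\|_2\big|\leq C_p\|a\|_\infty .
\end{equation}
Lis \cite{Li} extended (\ref{two}) and (\ref{appr}) to $p\geq2$ with the same $k$, $l$ and
$C_p$. Upper bounds for Bernoulli sums in terms of $\|a\|_4$ were obtained recently in
\cite{BMNO,J,GQ}; we will need bounds in the opposite direction.

In this note we look for the optimal forms of these estimates. We show that for every
$p\geq2$ the upper bound in (\ref{extr3}) holds, that (\ref{shift}) holds exactly when
$k\geq5(p-2)/12$, and that the best constant in (\ref{appr}) is
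$\max\{\gamma_p-1,\|\cale\|_p-\gamma_p\}$. We prove (\ref{two}) for $k\geq p/6$ and
$l\geq k+(p-2)/4$. The condition $k\geq(p-2)/6$ is necessary there, and for large $p$ it
may replace $k\geq p/6$.

We always write $p=2m$, and $E$ is a standard exponential variable. Put
\[
M_m(X)=\gamma_p^{-p}\Ex|X|^p,\qquad \vp_X(y)=\Ex\cos(\sqrt{2y}X),\qquad
\psi(y)=\vp_{\cale}(y)=\frac1{1+y}.
\]
For noninteger $m$ we have Haagerup's representation (cf.\ \cite{Ha})
\begin{equation}
\label{four}
M_m(X)=I_m(\vp_X),\qquad
I_m(f)=\frac1{\Gamma(-m)}\int_0^\infty(f-Tf)(u)\,u^{-m-1}du,
\end{equation}
where $Tf$ is the Taylor polynomial of $f$ at $0$ of degree $\lfloor m\rfloor$. It follows
from Fubini's theorem, scaling and $I_m(e^{-u})=1$. Integer values of $m$ will be covered
by continuity.

Let $\omega(y)=\min\{1,(y-1)_+/2\}$. If $\Ex X^2=1$, then
\begin{equation}
\label{cos}
\vp_X(y)\geq\cos\sqrt{2y}\ \mbox{ for }y\leq\pi^2/2,\qquad
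\vp_X(y)\geq-\omega(y)\ \mbox{ for }y\geq0 .
\end{equation}
The first bound is Jensen's inequality for the convex function
$\cos\min\{\sqrt s,\pi\}$. The second follows from it, since for $1\leq y\leq3$ we have
$\cos\sqrt{2y}\geq1-y+2y^2/15\geq(1-y)/2$. We will also use the bound
\begin{equation}
\label{exp}
e^y\geq(1+y)(1+y^2/3),\qquad y\geq0,
\end{equation}
and the fact that $\|S\|_p$ is nondecreasing in each $|a_i|$.

We begin with the extremality of exponential variables. Let $\call_0$ consist of those
$X\in\call$ for which $|X|$ is distributed as $\min\{b+\beta E,c\}$ with
$0\leq b\leq c<\infty$ and $\beta>0$. The reduction to $\call_0$ uses the method of degrees of
freedom of Fradelizi and Gu\'edon \cite{FG} (see \cite{ENT,CET} for related moment problems).

\begin{lem}
\label{red}
For an even continuous function $f$ of polynomial growth, the suprema of $\Ex f(X)$ over
$\call$ and over $\call_0$ are equal.
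\end{lem}

\begin{proof}
By truncation and rescaling it is enough to maximize over the weakly compact set of laws in
$\call$ supported in a fixed bounded interval. Among the maximizers choose one whose tail
$F(t)=\Pr(|X|>t)$ has the largest $\int F^2$. Let $c=\|X\|_\infty$. On $[0,c)$ we have
$-\ln F(t)=\int(t-b)_+d\nu(b)$ for a nonnegative measure $\nu$ on $[0,c)$. If the support of
$\nu$ has at most one point, then $X\in\call_0$.

Otherwise let $\nu_1,\nu_2$ be nonzero restrictions of $\nu$ to disjoint compact sets. Some
nontrivial linear combination $W$ of the functions $\int(t-b)_+d\nu_j(b)$ satisfies
$\int tWF\,dt=0$. For small $\delta>0$ we have, as measures on $(-\infty,c)$,
$(\ln(1\pm\delta W))''\leq2\delta|W''|\leq\nu$. Hence $F(1\pm\delta W)$ are tails of
variables from $\call$. Both are maximizers, which contradicts the choice of $F$.
\end{proof}

The inequality $|\vp_X|\leq\psi$ may fail for large arguments. The next lemma shows that
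the loss is paid for by a gain near zero.

\begin{lem}
\label{char}
For every $X\in\call_0$ there are a nonincreasing function $g\colon[0,\infty)\to[0,2/3]$ and
a function $h\colon[0,\infty)\to[0,1]$ vanishing on $[0,1]$ such that
$\rho(y):=\psi(y)-g(y)y^2e^{-y}\geq0$,
\[
|\vp_X|\leq(1-h)\rho+h\qquad\mbox{and}\qquad
\int_0^\infty h(y)y^{-2}dy\leq\int_0^\infty g(y)e^{-y}dy .
\]
\end{lem}

\begin{proof}
Write $\vp=\vp_X$. The function $y^2(1+y)e^{-y}$ is at most $1.82$, and at most $2/e$ on
$[0,1]$. So $\rho(y)\geq0$ is automatic if $g(y)\leq0.54$ or $y\leq1$.

{\bf Case I} $\Ex X^4\leq2$. The function
$k(s)=(1-\cos\sqrt s)/s=\frac12\prod_{j\geq1}(1-s/(2\pi j)^2)^2$ is convex and decreasing on
$[0,4\pi^2]$. We replace it by $0$ for larger $s$. Jensen's inequality for the measure
$X^2d\Pr$ gives $1-\vp(y)\geq2yk(4y)$, that is, $\vp(y)\leq\cos^2\sqrt y$ for $y\leq\pi^2$.
For $y\leq7/5$ we have $\cos^2\sqrt y\leq1-y+y^2/3-y^3/25$, so by (\ref{exp}),
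\[
\frac{e^y}{y^2}(\psi-\cos^2\sqrt y)\geq e^y\Big(\psi-\frac13+\frac y{25}\Big)
\geq\Big(1+\frac{y^2}3\Big)\frac{47-16y}{75}\geq0.54,
\]
the last polynomial being decreasing. Take $g=0.54$ and $h=\omega\one_{(7/5,\infty)}$.
On $[0,7/5]$ we have $-\vp\leq-\cos\sqrt{14/5}<\cos^2\sqrt{7/5}$, so
$|\vp|\leq\cos^2\sqrt y\leq\rho$. On $(7/5,3]$ we have $\vp<0.15<\omega$, so by (\ref{cos}),
$|\vp|\leq h$ on $(7/5,\infty)$. Finally
$\int hy^{-2}dy=\frac12\ln\frac{15}7+\frac17<0.53$.

{\bf Case II} $\Ex X^4>2$. If $\Ex R^2=1$ and $\Pr(|X|>t)-\Pr(R>t)$ is first nonnegative and
then nonpositive, then $\Ex X^4\leq\Ex R^4$. By logconcavity this applies to
$R=(1.6+E)/\sqrt{7.76}$ if $b^2\geq1/3$. It applies to $R=\beta_0\min\{E,1.48\}$, where
$\beta_0^{-2}=0.87091\ldots$, if $c\leq1.48\beta_0$. These variables have fourth moments
$1.927\ldots$ and $1.998\ldots$. Thus $b^2<1/3$ and $c>1.48\beta_0$, which forces
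$\beta<\beta_0$. Put
\[
w=2\beta^2,\qquad P=b^2+2\beta b,\qquad \alpha=e^{-(c-b)/\beta}.
\]
The condition $\Ex X^2=1$ reads $P=1-w+\alpha(w+2\beta c)$. In particular $P+w\geq1$, and we
obtain
\[
b^2<1/3,\qquad c^2>5/2,\qquad 1/4<w<2.3 .
\]
Since $c-b>1$, we have $\alpha\leq e^{-1/\beta}\leq2e^{-2}w$. So for $w<1$ we get
$P/\alpha\geq3.6(1-w)/w+w+\sqrt{5w}$. Considering $w\leq1/2$ and $w>1/2$ separately gives
\begin{equation}
\label{Pal}
P\geq7\alpha(1-w)_+ .
\end{equation}

Let $t=\sqrt{2y}$, $\tau=\beta t=\sqrt{wy}$ and $x=ct$. Direct integration yields
\begin{align}
\label{id1}
(1+wy)\vp&=1-Py\xi+\alpha\tau(\tau\cos x+\sin x),\\
\label{id2}
(1+wy)(\psi-\vp)&=Py(\xi-\psi)+\alpha Z,
\end{align}
where $Z=\tau((\tau+x)\psi-\tau\cos x-\sin x)$ and $Py\xi=1-\cos bt+\beta t\sin bt$
($\xi=1$ if $b=0$). As $\xi$ is an average of $2(1-\cos bt)/(bt)^2$ and $\sin(bt)/(bt)$,
we have $\max\{-1/3,1-b^2y/3\}\leq\xi\leq1$.

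We first show that
\begin{align}
\label{Z1}
Z&\geq-(1+wy)(1-\psi)&&\mbox{for }y\geq1,\\
\label{Z2}
Z&\geq0&&\mbox{for }y\leq3/2,\\
\label{Z3}
e^yy^{-2}Z&\geq1.1(1+wy)-1.4(1-w)_+&&\mbox{for }y\leq1 .
\end{align}
The bound $Z\geq\tau^2\psi-\tau\sqrt{1+\tau^2}\geq\tau^2\psi-\tau^2-1/2$ gives (\ref{Z1}).
Let $y\leq3/2$. If $x\geq\pi$, then
\[
Z/\tau\geq\min\big\{\pi\psi,\ (\tau+3\pi/2)\psi-\sqrt{1+\tau^2}\big\}.
\]
This is concave in $\tau$ and $\tau^2\leq2.3y$, so it is positive, and it exceeds $1.29$ if
$y\leq1$. For $y\leq1$ we also have
$(1+wy)y^2e^{-y}/\tau\leq(w^{-1/2}+w^{1/2})/e<1$. This gives (\ref{Z2}) and (\ref{Z3}).

Let now $x<\pi$ and note that $x\geq x_0:=\sqrt{5y}$. By Taylor's formula
$\psi-\cos x_0\geq y(\frac32+y\psi-\frac{25}{24}y)\geq0$. Hence, for fixed $\tau$ and $\psi$,
$Z$ increases in $x\in[x_0,\pi]$, and
\[
y^{-2}Z\geq\Xi(y):=w\Big(\frac32+y\psi-\frac{25}{24}y\Big)
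+\sqrt{5w}\Big(y\psi-\frac16-\frac5{24}y\Big).
\]
The function $\Xi$ is concave and is positive at $0$ and $3/2$, which gives (\ref{Z2}). The
function $(1+y)\Xi(y)$ is concave too, with $\Xi(0)\geq1.31w-0.19$ and $2\Xi(1)\geq2.2w$.
This gives (\ref{Z3}).

As $y\to0$ we have $(\psi-\vp)/y^2\to1-\Ex X^4/6<2/3$, so (\ref{id2}) and (\ref{Z2}) imply
$8P/9<2/3$, i.e.\ $P<3/4$. Put $\lambda=0.82P^2/(P+w)<0.462$. We claim that
\begin{equation}
\label{xi}
Pe^y\frac{\xi-\psi}y\geq\lambda(1+wy)+\frac P5\one_{[0,1]}(y)\qquad\mbox{if }Py\leq3 .
\end{equation}
Indeed, $\lambda(1+wy)\leq0.615P\max\{1+y/4,y\}$, because $P<3/4$ and $w>1/4$. For $y\leq3$,
(\ref{exp}) gives $e^y(\xi-\psi)/y\geq(1+y^2/3)(8-y)/9$, and it is enough to note that
\[
\frac{8-y}9+\frac{7y^2}{27}\geq0.615\Big(1+\frac y4\Big)+\frac15,\qquad
\frac{8-y}9+\frac{5y^2}{27}\geq0.615\max\Big\{1+\frac y4,y\Big\}.
\]
If $y\geq3$ and $Py\leq3$, then $\xi\geq1-b/(b+2\beta)\geq0.55$, so
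$e^y(\xi-\psi)/y\geq0.3e^y/y\geq0.615y$.

Now define
\[
g=\lambda+1.1\alpha\one_{[0,1]},\qquad
h(y)=\min\Big\{1,\alpha+\frac{(Py-1)_+}{1+wy}\Big\}\one_{(3/2,\infty)}(y).
\]
By (\ref{Pal}), (\ref{id2}) and (\ref{Z2})--(\ref{xi}), $\vp\leq\rho$ on $[0,3/2]$. Letting
$y\to0$ we see that $g\leq2/3$. By (\ref{cos}), $\vp>0$ on $[0,1]$ and
$-\vp\leq-\cos\sqrt3<0.161<\rho$ on $(1,3/2]$. Let $y>3/2$. Then (\ref{id1}) shows that
$-\vp\leq h$, and also that $\vp\leq h$ if $Py\geq3$. If $Py\leq3$, then
$\vp\leq\rho+\alpha(1-\psi)\leq\rho+h(1-\rho)$ by (\ref{id2}), (\ref{Z1}) and (\ref{xi}).
Finally, with $r=P/(P+w)$,
\begin{align*}
\int_0^\infty\frac{h}{y^2}dy
&\leq\frac{2\alpha}3+(P+w)\int_0^r\min\Big\{1,\frac s{1-s}\Big\}ds\\
&\leq\frac{2\alpha}3+\frac{(P+w)r^2}{4(1-\ln2)}\leq\frac{2\alpha}3+\lambda
\leq\int_0^\infty ge^{-y}dy .
\end{align*}
Here we used that the integral over $[0,r]$ equals $r-1+\ln2$ for $r\geq1/2$, and that its
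ratio to $r^2$ increases for $r\leq1/2$.
\end{proof}

\begin{prop}
\label{extr}
For any $p\geq2$ we have $\|S\|_p\leq\|\sum_ia_i\cale_i\|_p$.
\end{prop}

\begin{proof}
By (\ref{extr3}) and Lemma \ref{red} we may assume that $1<m<2$ and $X_i\in\call_0$. Let
$\|a\|_2=1$, $x_i=a_i^2$, $y_i=x_iu$, and let $g_i,h_i,\rho_i$ be given by Lemma \ref{char}.
If a set $J$ of indices contains some $j$ with $y_j\geq1$ and $\theta=\sum_{i\in J}x_i$, then
$\theta u\geq1$, and so
\begin{equation}
\label{mass}
\prod_{i\notin J}\psi(y_i)\leq\frac1{1+(1-\theta)u}\leq\theta=\sum_{i\in J}x_i .
\end{equation}
Let $J$ be a random set containing each $i$ independently with probability $h_i(y_i)$.
Applying (\ref{mass}) whenever $J\neq\emptyset$ we get
\[
|\vp_S(u)|\leq\Ex\prod_{i\notin J}\rho_i(y_i)\leq\prod_i\rho_i(y_i)+\sum_ix_ih_i(y_i).
\]
Write $e^{y_i}\psi(y_i)=1+A_i$ and $e^{y_i}\rho_i(y_i)=1+A_i'$. By (\ref{exp}) and
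$g_i\leq2/3$ we have $|A_i'|\leq A_i$, hence
$\prod(1+A_i)-\prod(1+A_i')\geq\sum(A_i-A_i')$. Since $g_i(y_i)\geq g_i(u)$, it follows that
\[
\prod_i\psi(y_i)-\vp_S(u)\geq\sum_i\big(x_i^2g_i(u)u^2e^{-u}-x_ih_i(x_iu)\big).
\]
We integrate this against $u^{-m-1}du$. Chebyshev's integral inequality for the measure
$e^{-u}du$ gives
\[
\int_0^\infty g_iu^{1-m}e^{-u}du\geq\Gamma(2-m)\int_0^\infty g_ie^{-u}du
\geq x_i^{m-1}\int_0^\infty h_iy^{-m-1}dy .
\]
So every summand has a nonnegative integral, and we conclude by (\ref{four}).
\end{proof}

{\bf Remark.} The lower bound in (\ref{extr3}) is false for $2<p<3$. Indeed, for $X\in\call$,
$\Ex|1+sX|^p=1+\binom p2s^2+\binom p4s^4\Ex X^4+o(s^4)$ as $s\to0$, and $\binom p4<0$.

\medskip

Let $R_m(v)=\Gamma(v+m)/\Gamma(v)$. Malmst\'en's integral for $\ln\Gamma$ gives, for
$m\geq1$ and $z=v+(m-1)/2$,
\begin{equation}
\label{R}
R_m(v)=z^m\exp\Big(-\int_0^\infty e^{-zt}K(t/2)\frac{dt}t\Big),\qquad
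K(t)=\frac{\sinh mt}{\sinh t}-m\geq0 .
\end{equation}

\begin{cor}
\label{upper}
If $p\geq2$, $\|a\|_\infty\leq1$ and $v=\|a\|_2^2$, then
$M_m(S)\leq R_m(v)\leq(v+\frac{p-2}4)^m$.
\end{cor}

\begin{proof}
The variable $\cale$ is conditionally Gaussian with variance $E$, so
$M_m(\sum a_i\cale_i)=\Ex(\sum a_i^2E_i)^m$. A gamma variable of shape $x\leq1$ is the product
of $E$ and an independent beta variable of mean $x$. By Jensen's inequality
$\Ex(\sum a_i^2E_i)^m$ is thus at most the $m$-th moment of a gamma variable of shape $v$,
which is $R_m(v)$. Apply Proposition \ref{extr} and (\ref{R}).
\end{proof}

We turn to lower bounds. For $a\in\ell_2$ write $M_m(a)=M_m(\sum a_i\ve_i)$; estimates for
finite sequences extend to $\ell_2$ by approximation. Let $a^{(i)}$ be obtained from $a$ by
replacing the entry $a_i$ with the entries $a_i/2,a_i/4,\ldots$. The variable
$U=\sum_{j\geq1}2^{-j}\ve_j$ is uniform on $[-1,1]$, so $\Ex\ve f(\ve)=\Ex f'(U)$, and
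therefore
\begin{equation}
\label{rec}
M_{m+1}(a)=\sum_ia_i^2M_m(a^{(i)}).
\end{equation}
We take this identity from \cite{BMNO}, where it is used for upper bounds. Note that
$\|a^{(i)}\|_2^2=\|a\|_2^2-\frac23a_i^2$ and $\|a^{(i)}\|_4^4=\|a\|_4^4-\frac{14}{15}a_i^4$.

\begin{lem}
\label{radR}
Let $m>2$, $v\geq1$, $\|a\|_\infty\leq1$ and $\|a\|_2^2\geq v+\frac56(m-1)$. Then
$M_m(a)\geq R_m(v)$.
\end{lem}

\begin{proof}
The statement for $m$ implies the one for $m+1$, since by (\ref{rec}) and the logconcavity
of $R_m$,
\[
M_{m+1}(a)\geq\Big(v+\frac{5m}6\Big)R_m\Big(v+\frac16\Big)
\geq\big((v+m)R_m(v)\big)^{5/6}\big(vR_m(v+1)\big)^{1/6}=R_{m+1}(v).
\]
So let $2<m<3$. As $R_m$ increases, we may assume that
$V:=\|a\|_2^2=v+\frac56(m-1)$. Discard zero coefficients and put $s_i=V/a_i^2\geq V$.
The inequality $t\cot t\leq1-t^2/3$ gives $\cos t\leq(1-t^2/3)^{3/2}$ on $[0,\pi/2]$. Hence
for $s\geq1$,
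\[
|\cos\sqrt{2y}|^s\leq f_s(y):=(1-2y/3)_+^{3s/2}
+\tfrac12\one_{\{y>\pi^2/8\}}+\tfrac12\one_{\{y>2\pi^2/9\}} .
\]
As in \cite{Ha}, the AM--GM inequality yields
$\prod_i\cos(a_i\sqrt{2u})\leq\sum_is_i^{-1}f_{s_i}(a_i^2u)$. The two sides have the same
Taylor polynomial of degree 2, and $\Gamma(-m)<0$. By analytic continuation of the beta
integral, $I_m((1-u)_+^\nu)=R_m(\nu+1-m)$. Thus
\[
M_m(a)\geq\sum_is_i^{-1}(V/s_i)^m(F(s_i)-\Lambda),\qquad
F(s)=(2/3)^mR_m(3s/2+1-m),
\]
where, since $\Gamma\geq0.885$ on $(0,\infty)$,
\[
\Lambda=\frac{(m-1)(m-2)(3-m)}{2\Gamma(4-m)}
\Big(\Big(\frac8{\pi^2}\Big)^m+\Big(\frac9{2\pi^2}\Big)^m\Big)\leq0.123(m-1).
\]
By (\ref{R}), $F(s)=z^m\exp(-\int_0^\infty e^{-zt}K(t/3)dt/t)$ with $z=s-(m-1)/3$. So
$s^{-m}F(s)$ increases, and $M_m(a)\geq F(V)-\Lambda$.

For $s=V$ we have $z=v+(m-1)/2$, the same value as in (\ref{R}). Since
$\sinh mr\geq\frac m2\sinh2r$,
\[
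K'(t)=\frac{m^2-1}{\sinh^2t}\int_0^t\sinh mr\,\sinh r\,dr\geq\frac{m(m^2-1)}3t,
\]
so $K(t/2)-K(t/3)\geq\frac5{216}m(m^2-1)t^2$. By (\ref{R}) the ratio $R_m(v)/z^2$ increases
in $v$, so it is at least $4\Gamma(m+1)/(m+1)^2\geq8/9$. Therefore
\[
F(V)-R_m(v)\geq\frac{5m(m^2-1)}{216}\cdot\frac{R_m(v)}{z^2}\geq\frac{10}{81}(m-1)
\geq\Lambda .\qedhere
\]
\end{proof}

We can now say exactly how many coefficients have to be removed in (\ref{shift}).

\begin{thm}
\label{rad_exp}
Let $p\geq2$ and let $k\geq0$ be an integer. Inequality (\ref{shift}) holds for all $n$ and
all $|a_1|\geq\ldots\geq|a_n|$ if and only if $k\geq\frac5{12}(p-2)$.
\end{thm}

\begin{proof}
The case $p=2$ is trivial. For $2<p\leq4$ the condition means $k\geq1$; it is sufficient by
\cite{La} and necessary already for $n=1$. Let $p>4$. To prove sufficiency we may assume that
$|a_{k+1}|=1$ and decrease $|a_1|,\ldots,|a_k|$ to 1. With $v=\sum_{i>k}a_i^2$, Lemma
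\ref{radR} and Corollary \ref{upper} give
$M_m(a)\geq R_m(v)\geq M_m(\sum_{i>k}a_i\cale_i)$.

For necessity, note that $f(x)=|x|^p$ is of class $C^4$ and
$\Ex f^{(4)}({\cal N}(0,1))=p(p-2)\gamma_p^p$. Replacing the $\ve_i$ by Gaussian variables
one at a time and using Taylor's formula we get
$\Ex f(n^{-1/2}\sum_{i\leq n}\ve_i)=\gamma_p^p(1-\frac{p(p-2)}{12n})+o(1/n)$. Together with
$M_m(\sum_{i\leq n}\cale_i)=R_m(n)$ and (\ref{R}) this gives, as $n\to\infty$,
\begin{equation}
\label{asym}
\frac1{\gamma_p^2}\Big\|\sum_{i\leq n}\ve_i\Big\|_p^2=n-\frac{p-2}6+o(1),\quad
\frac1{\gamma_p^2}\Big\|\sum_{i\leq n}\cale_i\Big\|_p^2=n+\frac{p-2}4+o(1).
\end{equation}
So (\ref{shift}) with equal coefficients forces $k\geq\frac{p-2}6+\frac{p-2}4$.
\end{proof}

The comparison with Gaussian moments needs some estimates of $\gamma_p$. They rest on the
following bounds for $\Psi=\Gamma'/\Gamma$:
\begin{equation}
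\label{tri}
\frac1s-\frac1{12s^3}\leq\Psi'\Big(s+\frac12\Big)
=\int_0^\infty e^{-st}\frac{t/2}{\sinh(t/2)}dt\leq\frac1s .
\end{equation}

\begin{lem}
\label{gam}
For $p\geq2$ we have $0.7m+0.3\leq\gamma_p^2\leq0.8m+0.2$. For $p\geq8$ we have
$\sqrt2\|\cale\|_p\geq\gamma_p^2+1/2$.
\end{lem}

\begin{proof}
The function $L(m)=\ln\gamma_p^p$ satisfies $L(1)=0$, $L'(1)=0.729\ldots$ and
$L''(m)=\Psi'(m+1/2)$. The second derivative of $m\ln(0.7m+0.3)$ is at most
$1/m-0.09/m^3$, which gives the lower bound. Similarly $L(m)\leq m\ln m-0.27(m-1)$, so
$\gamma_p^2\leq me^{-0.27(m-1)/m}\leq0.8m+0.2$. The concave function $L(m)-m\ln(2m/e)$ tends
to $\ln\sqrt2$, so $\gamma_p^2\leq2^{1/p}p/e$. As
$\sqrt2\|\cale\|_p=\Gamma(p+1)^{1/p}\geq(2\pi p)^{1/(2p)}p/e$, we get
$\sqrt2\|\cale\|_p-\gamma_p^2\geq2^{1/p}\ln(\pi p/2)/(2e)$. This increases in $p$ and exceeds
$1/2$ at $p=8$.
\end{proof}

The next lemma provides starting points for two inductions based on (\ref{rec}).

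\begin{lem}
\label{base}
Let $\|a\|_2=1$, $x=\|a\|_\infty^2$ and $q=\|a\|_4^4$. For $1\leq m\leq2$ we have
$M_m(S)\geq1-Ax$ and $M_m(a)\geq1-Aq$, where
\[
A=(m-1)\Big[\frac m3+(2-m)\Big(0.3mx+\frac{0.55x^{m-1}}{\Gamma(3-m)}\Big)\Big].
\]
In particular $M_m(S)\geq(1-mx/3)^m$ and $M_m(a)\geq(1-mq/3)^m$. For $3\leq m\leq4$ we have
$M_m(a)\geq1-m(m-1)q/3$.
\end{lem}

\begin{proof}
For $0\leq y\leq5/4$,
\begin{align*}
1-e^y\cos\sqrt{2y}&\leq1-e^y\Big(1-y+\frac{y^2}6-\frac{y^3}{90}\Big)
=\sum_{j\geq2}\frac{(j-1)(j^2-17j+90)}{90\,j!}y^j\\
&\leq B_1(y):=\frac{y^2}3+\frac{8y^3}{45}+\frac{y^4}{14}\leq B_2(y):=\frac{y^2}3+0.3y^3 .
\end{align*}
The series has positive coefficients, so the bound by $B_1$ need only be checked at $y=5/4$.
Let $B$ be $B_1$ or $B_2$, $x_i=a_i^2$ and $y_i=x_iu$. Then
\begin{equation}
\label{low}
\vp_S(u)\geq e^{-u}\Big(1-\sum_iB(y_i)\Big)-\omega(xu).
\end{equation}
Indeed, if all $y_i\leq\pi^2/8$, this follows from (\ref{cos}) and
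$\prod(1-b_i)\geq1-\sum b_i$ for $b_i\in[0,1]$. Otherwise the first term is nonpositive, and
$\vp_S(u)\geq-\omega(xu)$ by (\ref{cos}). For Bernoulli sums $\omega(xu)$ may be replaced by
$\sum x_i\omega(y_i)$: if $J=\{i\colon y_i>\pi^2/8\}$ is nonempty, then by (\ref{mass}),
$|\vp_S(u)|\leq\min_{i\in J}\omega(y_i)\sum_{i\in J}x_i$.

We apply $I_m$ to (\ref{low}), using $I_m(u^je^{-u})=\Gamma(j-m)/\Gamma(-m)$ and
$\int_0^\infty\omega(y)y^{-m-1}dy=\frac1{2m}\int_1^3y^{-m}dy$. For $1<m<2$ and $B=B_2$ this
gives the bounds involving $A$. Moreover, as $0.6+0.55/0.885<11/9$,
\[
A\leq(m-1)\Big[\frac m3+\frac{11}9(2-m)\Big]\leq\frac{m^2(4-m)}9\leq1-\Big(1-\frac m3\Big)^m,
\]
and the next two bounds follow by the convexity of $s\mapsto(1-ms/3)^m$.

For $3<m<4$ take a Bernoulli sum and $B=B_1$. The two sides of (\ref{low}) then agree up to
order $u^3$, and $0<1/\Gamma(-m)\leq m(m-1)(m-2)$. Hence
\[
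M_m(a)\geq1-\frac{m(m-1)}3q
+m(m-1)(m-2)\Big(\frac8{45}-\frac1{14}-\frac1{12}\Big)\sum_ix_i^3,
\]
and the last term is positive.
\end{proof}

\begin{prop}
\label{radlow}
If $\|a\|_2=1$ and $p\geq2$, then
\[
\Big\|\sum_ia_i\ve_i\Big\|_p^2\geq\gamma_p^2\Big(1-\frac p6\|a\|_4^4\Big).
\]
There is a universal constant $p_0$ such that for $p\geq p_0$ one may replace $p/6$ by
$(p-2)/6$.
\end{prop}

\begin{proof}
Let $q=\|a\|_4^4$ and $\mu_m=M_m(a)^{1/m}$. Suppose that $m\geq1$, $c,d\geq0$ and
$\mu_m\geq1-cq-dq^2$ for all unit vectors $a$. We claim that then
\begin{align}
\label{st1}
\mu_{m+1}^{1+1/m}&\geq1-\Big(c+\frac23\Big)q+\frac{4c}{15}\cdot\frac{q^2}{1-2q/3}
-\frac{dq^2}{1-q/2},\\
\label{st2}
3^{1/(m+1)}\mu_{m+1}&\geq1-cq-dq^2 .
\end{align}
Let $x_i=a_i^2$, $v_i=1-\frac23x_i$ and $w_i=q-\frac{14}{15}x_i^2$. By (\ref{rec}), Jensen's
inequality and homogeneity,
\[
\mu_{m+1}^{1+1/m}\geq\sum_ix_i\Big(v_i-c\frac{w_i}{v_i}-d\frac{w_i^2}{v_i^3}\Big).
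\]
The ratio $w_i/v_i$ is an affine function of $x_i$ plus $(q-2.1)/v_i$, so it is concave in
$x_i$. Hence $\sum x_iw_i/v_i\leq q-\frac4{15}q^2/(1-2q/3)$. Moreover
$qv_i^2-(1-\frac{10}{21}q)w_i=\frac{14}{15}(x_i-\frac57q)^2\geq0$, so
$w_i/v_i^2\leq q/(1-q/2)$. This proves (\ref{st1}). Inequality (\ref{st2}) follows from the
monotonicity of $L_p$-norms, since $(\gamma_{p+2}^2/\gamma_p^2)^{m+1}=(2m+1)/\gamma_p^2\leq3$
by Lemma \ref{gam}.

The first assertion holds for $1\leq m\leq2$ by Lemma \ref{base}. To pass from $m$ to $m+1$
take $c=m/3$, $d=0$ and $y=(m+1)q/3$. We need $\mu_{m+1}\geq1-y$ for $y<1$. For $y\geq3/5$
this follows from (\ref{st2}), because $(1+\frac3{2(m+1)})^{m+1}>3$. Let $y\leq3/5$ and
$\eta=1/m$. By (\ref{st1}) and $(1-y)^\eta\leq1-\eta y-\eta(1-\eta)y^2/2$, it suffices to
show that
\[
1-\frac{0.8y}{1+\eta(1-2y)}\leq(1-y)\Big(1+\frac y2+\eta\Big(1-\frac{\eta y}2\Big)\Big).
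\]
The left side is at most $1-0.8y+0.1\eta$ and the right side is at least $1-0.8y+0.28\eta$.

For the second assertion take $c=(m-1)/3$, and let $d_m$ be the least admissible $d\geq0$.
For $3\leq m\leq4$ we have $d_m\leq4$: use the last part of Lemma \ref{base} if $q\leq1/8$,
and the first assertion otherwise. Let $m\geq3$ and $y=mq/3<1$. We look for $d'$ such that
$\mu_{m+1}\geq1-y-d'q^2$. If $y\geq0.55$, then (\ref{st2}) allows $d'=(d_m-m/60)_+$, since
$3^{1/(m+1)}\leq1+1.1/m$ and $(2.1y-1.1)/m\geq mq^2/60$. If $y\leq0.55$, then
\[
(1-y)^{1+1/m}-1+y+\frac ym\leq\frac{m+1}{m^2}\big(y+(1-y)\ln(1-y)\big)
\leq0.64\frac{m+1}9q^2 .
\]
So (\ref{st1}) gives $\mu_{m+1}^{1+1/m}\geq(1-y)^{1/m}(1-y-d'q^2)$, which is enough, with
\[
d'=0.45^{-1/m}\Big(\frac{d_m}{1-0.825/m}-\frac{0.16(m-9)}9\Big)_+ .
\]
Thus $d_m$ is bounded on bounded subsets of $[3,\infty)$, and for all large $m$,
\[
d_{m+1}\leq\big((1+1.7/m)d_m-m/60\big)_+ .
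\]
At each such step $m^{-1.7}d_m$ either becomes zero or drops by at least $m(m+1)^{-1.7}/60$.
These amounts are not summable, so $d_m=0$ for all large $m$.
\end{proof}

Put $\kappa_p=p/6$ for $2\leq p<p_0$ and $\kappa_p=(p-2)/6$ for $p\geq p_0$. Our upper and
lower bounds combine as follows.

\begin{thm}
\label{var}
For any $p\geq2$,
\[
\|a\|_2^2-\kappa_p\|a\|_\infty^2\leq\frac{\|S\|_p^2}{\gamma_p^2}
\leq\|a\|_2^2+\frac{p-2}4\|a\|_\infty^2 .
\]
For no $p$ can the constant $(p-2)/4$ be decreased, or $\kappa_p$ be replaced by a number
smaller than $(p-2)/6$.
\end{thm}

\begin{proof}
The upper bound is Corollary \ref{upper}. We may assume that $p_0>4$. The lower bound follows
from Lemma \ref{base} for $p\leq4$, and from (\ref{extr3}) and Proposition \ref{radlow} for
$p>4$. Optimality follows from (\ref{asym}), whose second formula holds for all $p\geq2$.
For the lower bound with $p\leq4$ take instead $S=\ve_1$ and note that
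$1-\gamma_p^{-2}\geq(m-1)/3$ by Lemma \ref{gam}.
\end{proof}

\begin{cor}
\label{twosided}
Let $p\geq2$ and $|a_1|\geq\ldots\geq|a_n|$. Then (\ref{two}) holds for all integers
$k\geq\kappa_p$ and $l\geq k+(p-2)/4$. The lower bound in (\ref{two}) is false in general if
$k<(p-2)/6$.
\end{cor}

\begin{proof}
For the lower bound decrease $|a_1|,\ldots,|a_k|$ to $|a_{k+1}|$ and apply Theorem \ref{var}.
The same theorem gives $\|\sum_{i>l}a_iX_i\|_p^2\leq\gamma_p^2\sum_{i>k}a_i^2$, and the upper
bound follows by the triangle inequality. For the last claim use (\ref{asym}), or $S=\ve_1$
if $p\leq4$.
\end{proof}

{\bf Remark.} The value $(p-2)/6$ does not work for every $p$. For $p=8$ and $k=1$ we have
$\Ex(\ve_1+\ve_2+\ve_3)^8=1641<1680=2^4\gamma_8^8$. We have not computed $p_0$, and for
$p<p_0$ our results determine the best value of $\kappa_p$ only up to an additive error of
$1/3$.

\medskip

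Our last result says that the error in (\ref{appr}) is largest for a single Bernoulli or
exponential summand.

\begin{thm}
\label{best}
For any $p\geq2$ the best constant in (\ref{appr}) is
\[
C_p=\max\{\gamma_p-1,\ \|\cale\|_p-\gamma_p\}.
\]
\end{thm}

\begin{proof}
The sums $\ve_1$ and $\cale_1$ show that no smaller constant works. Let $p>2$ and
$\delta=m-1$. By Corollary \ref{upper}, the upper bound for $\|S\|_p$ will follow if
$R_m(v)^{1/p}-\sqrt v$ is nonincreasing for $v\geq1$. Put $s=\delta/(v+1/2)$. By (\ref{R})
and (\ref{tri}), $R_m(v)^{1/m}\leq v(1+s)$ and
$\Psi(v+m)-\Psi(v)\leq1/v+\ln(1+s)\leq1/v+s/\sqrt{1+s}$. Hence, as required,
\[
2\sqrt v\,\frac d{dv}R_m(v)^{1/p}\leq\frac{\sqrt{1+s}+vs}m\leq1 .
\]
It remains to show that $\|S\|_p\geq\gamma_p-C_pr$ when $\|a\|_2=1$ and $\|a\|_\infty=r$.
Let $\theta=1-(1+0.7\delta)^{-1/2}$. By Lemma \ref{gam}, $\theta\leq C_p/\gamma_p$, and
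\begin{equation}
\label{leg}
\gamma_p\sigma-C_p\leq\gamma_p(\sigma+1)-\frac{\gamma_p^2+1/2}{\sqrt2}
\leq\frac{\sigma(\sigma+2)}{\sqrt8}\qquad\mbox{for }p\geq8,\ \sigma>0 .
\end{equation}

{\bf Case I} $p\leq4$, $r\leq2/3$. Since $\Gamma(3-m)\geq2^{1-m}$ by logconvexity, Lemma
\ref{base} gives $M_m(S)\geq1-\delta(1.02-0.2\delta)r^2$. It is enough to show that this is
at least $(1-\theta r)^p$, and by concavity in $r$ we only need to consider $r=2/3$. We have
$\theta\geq0.35\delta/(1+0.525\delta)$, so
$\frac23p\theta\geq t:=\frac7{15}\delta(1+0.3\delta)$. Thus
\[
1-(1-2\theta/3)^p\geq t-\frac{t^2}2\geq\frac7{15}\delta(1-0.1\delta)
\geq\frac49\delta(1.02-0.2\delta).
\]

{\bf Case II} $p\leq4$, $r\geq2/3$. Let first $p\leq3$ and $c=p/(4-p)$. Since
$\binom p{2j}\leq0$ for $j\geq2$, we have for $|z|\leq1$,
\[
\Ex|1+z\ve|^p\geq1+(2^{p-1}-1)z^2\geq1+cz^2 .
\]
Let $H_0(s,t)=s^m+cs^{m-1}t$ and $H(s,t)=H_0(\max\{s,t\},\min\{s,t\})$. The function
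$H_0(\cdot,t)$ is concave on $[0,t]$ and convex on $[t,\infty)$, and $H(\cdot,t)$ coincides on
$[0,t]$ with its tangent at $t$. So $H$ is convex in each variable and $H\geq H_0$. Write
$S=Y+Y'$, where $Y$ is a summand of variance $r^2$. By symmetry and Jensen's inequality,
\[
\Ex|S|^p\geq\Ex H(Y^2,Y'^2)\geq H_0(r^2,1-r^2)=cr^{p-2}-(c-1)r^p .
\]
The $p$-th root of the right side is concave in $r$. It equals $1$ at $r=1$ and
$\frac23f(p)$ at $r=2/3$, where $f(p)=(\frac{1+p/16}{1-p/4})^{1/p}$. So it suffices to show
that $f(p)\geq1+\gamma_p/2$. The power series of $\ln f$ has positive coefficients, hence
$f$ is convex, and by Lemma \ref{gam},
\[
f(p)\geq f(2)+f'(2)(p-2)\geq1.5+0.11(p-2)\geq1+\gamma_p/2 .
\]
For $3\leq p\leq4$ use the bound obtained for $\|S\|_3$ and $f(3)>1.68>1+\gamma_4/2$.

{\bf Case III} $p\geq4$, $r\geq1/\sigma_0$, where $\sigma_0=4/\sqrt5$. By H\"older's
inequality $\Ex|S|^p\geq(\Ex S^4)^{m-1}$, so $\|S\|_p\geq(3-2r^2)^{(m-1)/p}$. This bound is
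concave in $r$ and equals 1 at $r=1$. It is therefore enough to check that
\[
Q(m):=\sigma_0(19/8)^{(m-1)/(2m)}\geq\gamma_p\sigma_0-C_p .
\]
The function $Q$ is concave and increasing, with $Q(2)>2.22$ and $Q(4)>2.47$. For $m\geq4$
the right side is less than $2.4$ by (\ref{leg}). For $2\leq m\leq4$ it is at most
$1+(\sigma_0-1)\gamma_p\leq1+(\sigma_0-1)(1+0.215m)$ by Lemma \ref{gam}. This affine function
is less than $2.22$ at $m=2$ and less than $2.47$ at $m=4$.

{\bf Case IV} $p\geq4$, $\sigma:=1/r\geq\sigma_0$. By Theorem \ref{var},
\[
\gamma_p\sigma-\|\sigma S\|_p\leq\gamma_pD(\sigma),\qquad
D(\sigma)=\sigma-\sqrt{\sigma^2-m/3},
\]
provided that $\sigma^2\geq m/3$, and $D$ is decreasing. For $2\leq m\leq4$ we have
$D(\sigma_0)\leq\theta$, because the left side is convex in $m$, the right side is concave,
and the inequality holds at $m=2$ and $m=4$.

Let $m\geq4$. For $s\geq\sigma_0$ and $m'=5s^2/4$, Lemma \ref{gam} and (\ref{leg}) give
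\begin{equation}
\label{last}
\gamma_{2m'}\sqrt{s^2-m'/3}\geq\frac s{\sqrt8}\Big(\frac{49}{12}s^2+\frac75\Big)^{1/2}
\geq\frac{s(s+2)}{\sqrt8}\geq\gamma_ps-C_p .
\end{equation}
If $5\sigma^2/4\leq m$, take $s=\sigma$ and apply Theorem \ref{var} to
$\|\sigma S\|_{2m'}\leq\|\sigma S\|_p$. Otherwise take $s=\sqrt{4m/5}<\sigma$. Then $m'=m$,
and (\ref{last}) gives $\gamma_pD(\sigma)\leq\gamma_pD(s)\leq C_p$.
\end{proof}

\end{document}
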